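\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\dic}{\overrightarrow{\chi}}
\DeclareMathOperator{\dig}{\overrightarrow{\mathrm{girth}}}
\let\le\leqslant
\let\ge\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{again}{Theorem \ref{thm:main}}

\title{A Short Proof that Tournaments with Large Dichromatic Number Contain
Digraphs of Large Digirth and Dichromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Charbit and Coulomb recently proved that a tournament of large enough
dichromatic number has a subdigraph with no short directed cycle whose
dichromatic number is still large. Their proof rests on the structure theorem
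of Crew, Fan, Koerts, Moore, and Spirkl for tournaments with large directed
clique number. We give a short proof that uses no outside result.

The proof also gives an explicit bound: for fixed digirth, it is exponential in
a polynomial of the required dichromatic number.
\end{abstract}

\section{Introduction}

By a classical theorem of Erd\H{o}s \cite{Erdos}, a graph can have large
chromatic number without having any short cycle. Erd\H{o}s and Hajnal
\cite{ErdosHajnal} asked whether such a graph can be found as a subgraph of
every graph of large enough chromatic number. The answer is positive if one only
wants to avoid triangles (R\"odl \cite{Rodl}) or short odd cycles (Steiner
\cite{Steiner}). In general it is negative, as Kohlmeyer and Kruer have just
shown; see the account by Nguyen and Walczak \cite{NW}.

\medskip

The directed version of the question involves two parameters. The
\emph{dichromatic number} $\dic(D)$ of a digraph $D$ is the smallest number of
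colours needed to colour its vertices with no monochromatic directed cycle
\cite{VNL}. The \emph{digirth} $\dig(D)$ is the length of a shortest directed
cycle of $D$, and is infinite if $D$ is acyclic. For tournaments, Charbit and
Coulomb obtained a positive answer.

\begin{theorem}[Charbit \& Coulomb \cite{CC}]\label{thm:main}
Given integers $k \ge 0$ and $\ell \ge 3$, there is an integer $f(k,\ell)$ with
the following property. If $T$ is a tournament and $\dic(T) \ge f(k,\ell)$, then
some subdigraph $H$ of $T$ has $\dic(H) > k$ and $\dig(H) > \ell$.
\end{theorem}

Their proof treats three cases: tournaments of bounded directed clique number,
and two special families $(A_n)$ and $(D_n)$. That these cases suffice is the
main theorem of Crew, Fan, Koerts, Moore, and Spirkl \cite{Crew}. This is the
deepest ingredient: it requires a local-to-global theorem for the directed
clique number, followed by a structural analysis of chains of bags.

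We prove Theorem~\ref{thm:main} from scratch, without the directed clique number
and without the two families. Say that an arc is \emph{heavy} if the vertices
that form a directed triangle with it induce a tournament of large dichromatic
number. For colouring purposes, a heavy arc can be used in both directions. So
on a large set of vertices pairwise joined by heavy arcs, we can imitate any
fixed digraph, in particular one of large digirth and dichromatic number. If
there is no such set, then we can order a large part of the tournament so that
each vertex sees little through backward arcs, and one direct construction gives
$H$.

\medskip

Several ideas come from earlier work. The construction in Lemma~\ref{lem:bags},
and its analysis in case (c), are a streamlined form of \cite[Lemma~8]{CC}.
Cliques of heavy arcs go back to Berger et al.\ \cite{Heroes}, and the notion of
heaviness used here is that of \cite{KN,NSS}. Lemma~\ref{lem:star} and its
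iteration adapt arguments of Nguyen, Scott, and Seymour
\cite[Sections 3 and 5]{NSS}, which rely on the local-to-global theorem of
Harutyunyan, Le, Thomass\'e, and Wu \cite{HLTW}. Two observations make the
present proof short. First, heavy cliques can replace both $A_n$ and $D_n$
(Lemma~\ref{lem:clique}). Second, the construction of Charbit and Coulomb also
works when all out-neighbourhoods have small dichromatic number
(Lemma~\ref{lem:bags}(a)), so no local-to-global theorem is needed.

Section~\ref{sec:preli} sets up the notation, Section~\ref{sec:main} contains
the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:bound} estimates the
resulting function $f$.

\section{Preliminaries}\label{sec:preli}

All digraphs are finite and loopless, and $[n]$ stands for $\{1,\dots,n\}$.

\paragraph{Digraphs}
The out-neighbourhood and the in-neighbourhood of a vertex $v$ are written
$N^+(v)$ and $N^-(v)$. A set $A$ of vertices is \emph{acyclic in} a digraph $H$
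if the induced subdigraph $H[A]$ has no directed cycle. Subdigraphs need not be
induced.

\paragraph{Backedge graphs}
Let $\prec$ be a total ordering of the vertices of a tournament $T$. In the
\emph{backedge graph} $T^\prec$, two vertices $u \prec v$ are adjacent when $vu$
is an arc of $T$. Thus the neighbourhood $N_{T^\prec}(u)$ consists of the
in-neighbours of $u$ that come after $u$ and the out-neighbours of $u$ that come
before $u$.

\paragraph{Dicolouring}
For a set $X$ of vertices of a tournament $T$, the notation $\dic(X)$ always
means $\dic(T[X])$, even when a subdigraph of $T$ is under discussion. This
function of $X$ is monotone and subadditive, so
$\dic(X \setminus Y) \ge \dic(X) - \dic(Y)$. Adding one vertex increases it by
at most one. Hence, if $\dic(X) \ge b \ge 0$, then in any ordering $X$ has an
initial segment of dichromatic number exactly $b$.

\paragraph{Heavy arcs}
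An arc $uv$ of a tournament is \emph{$c$-heavy} if
$\dic(N^+(v) \cap N^-(u)) > c$. The \emph{$c$-heavy neighbourhood} of a vertex
$v$ is the set of vertices joined to $v$ by a $c$-heavy arc, in either
direction. An arc that is $c$-heavy in a subtournament is $c'$-heavy in the
whole tournament for every $c' \le c$.

\medskip

We need one digraph of large digirth and dichromatic number. Such digraphs are
well known to exist \cite{Bokal}, and we recall a standard construction (see
\cite{Joo} for an infinite version).

\begin{prop}\label{prop:F}
For all integers $t \ge 0$ and $\ell \ge 3$, there is a digraph $F_t$ on
$(\ell+1)^t$ vertices with $\dig(F_t) > \ell$ and $\dic(F_t) \ge (1+1/\ell)^t$.
\end{prop}

\begin{proof}
Let $F_0$ be a single vertex. To get $F_t$, place $\ell+1$ copies of $F_{t-1}$
around a circle and add all arcs from each copy to the next. A directed cycle
lies in one copy or meets them all, so $\dig(F_t) > \ell$ by induction. An
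acyclic set misses some copy, so by induction it has at most $\ell^t$ vertices.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In the three lemmas below, $k \ge 1$ and $\ell \ge 3$ are fixed, and
\[
    K = (3k\ell)^{k+1}.
\]
Call a tournament \emph{poor} if it has no subdigraph $H$ with $\dic(H) > k$ and
$\dig(H) > \ell$. This property is preserved by taking subtournaments and by
reversing all arcs. Our goal is to bound the dichromatic number of poor
tournaments.

We begin with those in which neighbourhoods have small dichromatic number.

\begin{lemma}\label{lem:bags}
Let $c \ge 1$ be an integer and $T$ a poor tournament. Then $\dic(T) < Kc$ in
each of the following cases:
\begin{itemize}
    \item[(a)] $\dic(N^+(v)) \le c$ for every vertex $v$;
    \item[(b)] $\dic(N^-(v)) \le c$ for every vertex $v$;
    \item[(c)] $T$ has an ordering $\prec$ such that
    $\dic(N_{T^\prec}(v)) \le c$ for every vertex $v$.
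\end{itemize}
\end{lemma}

\begin{proof}
Reversing all arcs turns (b) into (a), so assume (a) or (c). In case (a), let
$\prec$ be any ordering. Put $b_j = (3k\ell)^{j+1}c$. We show the following for
$j = 0,\dots,k$, by induction.
\begin{quote}
Every $B \subseteq V(T)$ with $\dic(B) \ge b_j$ is the vertex set of a
subdigraph $H$ of $T$ with $\dig(H) > \ell$ such that, for all sets
$A_1,\dots,A_j$ acyclic in $H$,
\[
    \dic\big(B \setminus (A_1 \cup \dots \cup A_j)\big) > 2(k-j)c.
\]
\end{quote}
This suffices: if $\dic(T) \ge Kc = b_k$, then we get a subdigraph of digirth
more than $\ell$ that is not covered by $k$ acyclic sets, so $T$ is not poor.

For $j=0$, take $H$ with no arcs, and note that $b_0 > 2kc$. Let $j \ge 1$ and
$b = b_{j-1}$. Partition $B$ into as many consecutive intervals
$B_1 \prec \dots \prec B_t$ as possible subject to $\dic(B_i) \ge b$ for all
$i$, and call them \emph{bags}. Then $\dic(B_i) < 2b$, since otherwise we could
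split off an initial segment of $B_i$ of dichromatic number $b$. Let $H_i$ be
the subdigraph on $B_i$ given by induction. Form $H$ from
$H_1 \cup \dots \cup H_t$ by adding all arcs of $T$ that go from a bag to the
next one, and all arcs of $T$ from $B_q$ to $B_p$ with $q \ge p+\ell$. Call the
latter arcs \emph{long} (see Figure~\ref{fig:bags}).

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}
        \foreach \i in {1,...,5}
            \node[circle, draw=blue, fill=blue!15, minimum size=1cm]
                (B\i) at (2.1*\i,0) {$H_{\i}$};
        \foreach \i/\j in {1/2,2/3,3/4,4/5}
            \draw[-latex, thick] (B\i) -- (B\j);
        \draw[-latex, red] (B4) to[bend right=28] (B1);
        \draw[-latex, red] (B5) to[bend right=28] (B2);
        \draw[-latex, red] (B5) to[bend left=22] (B1);
    \end{tikzpicture}
    \caption{The arcs of $T$ kept between bags, for $\ell=3$. Long arcs are
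    red.}
    \label{fig:bags}
\end{figure}

A directed cycle of $H$ that lies in no $H_i$ uses a long arc, and then needs at
least $\ell$ more arcs to climb back. So $\dig(H) > \ell$.

Let $A_1,\dots,A_j$ be acyclic in $H$, and let
$Z = B \setminus (A_1 \cup \dots \cup A_j)$. Suppose first that
$\dic(A_s \cap B_i) \le 2c$ for some $s$ and $i$. By the choice of $H_i$,
deleting the other $j-1$ sets from $B_i$ leaves dichromatic number more than
$2(k-j+1)c$. Deleting $A_s$ as well costs at most $2c$, so
$\dic(Z) > 2(k-j)c$, as required.

We may thus assume that each $A \in \{A_1,\dots,A_j\}$ satisfies
$\dic(A \cap B_i) > 2c$ for all $i$. We claim that no long arc has both ends in
$A$. Suppose that $yx_p$ is a long arc with $x_p \in A \cap B_p$ and
$y \in A \cap B_q$.
\begin{itemize}
    \item In case (a), no set $A \cap B_i$ is contained in an
    out-neighbourhood. So every vertex of $A \cap B_i$ has an in-neighbour in
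    $A \cap B_{i-1}$ for $p < i \le q$, and every vertex of $A \cap B_p$ has one
    in $A \cap B_q$. All these arcs are in $H$, and following them backwards
    gives a directed cycle of $H[A]$.
    \item In case (c), for $i = p+1,\dots,q-1$ in turn, choose
    $x_i \in A \cap B_i$ outside $N_{T^\prec}(x_{i-1}) \cup N_{T^\prec}(y)$.
    This is possible as that union has dichromatic number at most $2c$. Then
    $x_p x_{p+1} \cdots x_{q-1} y$ is a directed cycle of $H[A]$.
\end{itemize}
Both contradict the acyclicity of $A$, which proves the claim.

Now consider the vertices of $A$ that lie in bags whose index has a given
residue modulo $\ell$. By the claim, no arc of $T$ between two of them goes to
an earlier bag. So every directed cycle of $T$ on these vertices stays in one
bag, and they induce a tournament of dichromatic number less than $2b$. Hence
$\dic(A) < 2\ell b$, and $\dic(Z) \ge 3k\ell b - 2j\ell b \ge b > 2kc$.
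\end{proof}

Three applications of this lemma produce many heavy arcs at a single vertex.

\begin{lemma}\label{lem:star}
Let $c \ge 1$ be an integer and $T$ a poor tournament with
$\dic(T) \ge 10K^2c$. Then the $c$-heavy neighbourhood of some vertex has
dichromatic number more than $c$.
\end{lemma}

\begin{proof}
Suppose not. For vertices $u$ and $v$, put
\[
    d(u,v) = \dic\big(N^+(u) \setminus N^+(v)\big).
\]
By subadditivity, $d(u,v) \le d(u,w) + d(w,v)$ for all $u,v,w$. An arc $uv$ is
$c$-heavy exactly when $d(v,u) > c$. We first check that
\begin{equation}\label{eq:flip}
    d(u,v) > 3c \quad\text{implies}\quad d(v,u) \le 2c.
\end{equation}
Indeed, as $3c \ge 2c+1$, the set $N^+(u) \setminus N^+(v)$ contains a vertex
$x \ne v$ outside the $c$-heavy neighbourhoods of $u$ and $v$. Then $ux$ and
$xv$ are arcs, neither is $c$-heavy, and $d(v,u) \le d(v,x) + d(x,u) \le 2c$.

Let $S(u) = \{w : d(u,w) > 3c\}$. If $d(u,v) > 5c$, then $S(v) \subsetneq S(u)$.
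To see this, note that each $w \in S(v)$ has $d(w,v) \le 2c$ by
\eqref{eq:flip}, so $d(u,w) \ge d(u,v) - d(w,v) > 3c$; moreover
$v \in S(u) \setminus S(v)$. Let $\prec$ order the vertices by non-increasing
value of $|S(\cdot)|$. Then $d(v,u) \le 5c$ whenever $u \prec v$, and in
particular
\begin{equation}\label{eq:order}
    \dic\big(N^+(v) \cap N^-(u)\big) \le 5c \qquad\text{whenever } u \prec v.
\end{equation}

Fix a vertex $u$. Let $R$ be the set of its in-neighbours that come after it,
and $L$ the set of its out-neighbours that come before it. By \eqref{eq:order},
all out-neighbourhoods in $T[R]$ and all in-neighbourhoods in $T[L]$ have
dichromatic number at most $5c$. So Lemma~\ref{lem:bags}(a) and (b) give
$\dic(R) < 5Kc$ and $\dic(L) < 5Kc$. Thus $\dic(N_{T^\prec}(u)) < 10Kc$ for
every $u$, and Lemma~\ref{lem:bags}(c) gives $\dic(T) < 10K^2c$, a
contradiction.
\end{proof}

On the other hand, a poor tournament has no large clique of heavy arcs.

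\begin{lemma}\label{lem:clique}
Let $m \ge 1$ be an integer such that every tournament of dichromatic number at
least $m$ has a subdigraph of dichromatic number at least $k$ and digirth more
than $\ell$. Let $F$ be a digraph on $n$ vertices with $\dic(F) > k$ and
$\dig(F) > \ell$. If a tournament $T$ has $n$ vertices pairwise joined by
$n^2m$-heavy arcs, then $T$ is not poor.
\end{lemma}

\begin{proof}
Identify $V(F)$ with these $n$ vertices, and call an arc $uv$ of $F$
\emph{missing} if it is not an arc of $T$. In that case $vu$ is an $n^2m$-heavy
arc of $T$, that is, $\dic(N^+(u) \cap N^-(v)) > n^2m$.

For each missing arc $uv$ in turn, choose $P_{uv} \subseteq N^+(u) \cap N^-(v)$
with $\dic(P_{uv}) = m$, disjoint from $V(F)$ and from the sets chosen before.
This is possible because the vertices to avoid have dichromatic number at most
$n + (n(n-1)-1)m \le (n^2-1)m$. Let $H_{uv}$ be a subdigraph of $T[P_{uv}]$ with
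$\dic(H_{uv}) \ge k$ and $\dig(H_{uv}) > \ell$. Obtain $H$ from $F$ by replacing
each missing arc $uv$ with $H_{uv}$, all arcs from $u$ to $H_{uv}$, and all arcs
from $H_{uv}$ to $v$. Then $H$ is a subdigraph of $T$.

A directed cycle of $H$ can enter $H_{uv}$ only from $u$, and can leave it only
to $v$. So it lies in some $H_{uv}$, or its vertices in $V(F)$ form a directed
cycle of $F$. Hence $\dig(H) > \ell$.

Suppose that $H$ is coloured with $k$ colours and has no monochromatic directed
cycle. Then every $H_{uv}$ uses all $k$ colours. As $\dic(F) > k$, some directed
cycle of $F$ is monochromatic. Inserting a vertex of $H_{uv}$ of the same colour
into each of its missing arcs $uv$ gives a monochromatic directed cycle of $H$,
a contradiction. Hence $\dic(H) > k$.
\end{proof}

It remains to iterate Lemma~\ref{lem:star} until Lemma~\ref{lem:clique} applies.

\begin{again}
Given integers $k \ge 0$ and $\ell \ge 3$, there is an integer $f(k,\ell)$ with
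the following property. If $T$ is a tournament and $\dic(T) \ge f(k,\ell)$, then
some subdigraph $H$ of $T$ has $\dic(H) > k$ and $\dig(H) > \ell$.
\end{again}

\begin{proof}
We use induction on $k$, starting from $f(0,\ell) = 1$, for which a single
vertex serves as $H$. Let $k \ge 1$. By Proposition~\ref{prop:F}, there is a
digraph $F$ with $\dic(F) > k$ and $\dig(F) > \ell$. Set
\[
    n = |V(F)|, \qquad c = n^2 f(k-1,\ell), \qquad M = 10K^2, \qquad
    f(k,\ell) = M^n c.
\]

Suppose that $T$ is poor and $\dic(T) \ge M^nc$, and let $X_0 = V(T)$. For
$i = 1,\dots,n$ in turn, apply Lemma~\ref{lem:star} to $T[X_{i-1}]$ with
$M^{n-i}c$ in place of $c$. This gives a vertex $v_i \in X_{i-1}$ and a set
$X_i \subseteq X_{i-1} \setminus \{v_i\}$ with $\dic(X_i) > M^{n-i}c$, all of
whose vertices are joined to $v_i$ by $c$-heavy arcs of $T$. So
$v_1,\dots,v_n$ are pairwise joined by $c$-heavy arcs. This contradicts
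Lemma~\ref{lem:clique} with $m = f(k-1,\ell)$.
\end{proof}

\section{On the function $f$}\label{sec:bound}

Since every constant above is explicit, the proof bounds $f$ directly.

\begin{prop}
For $k \ge 1$ and $\ell \ge 3$, Theorem~\ref{thm:main} holds with
$\log_2 f(k,\ell) \le (k+1)^{O(\ell \log \ell)}$, where the implied constant is
absolute.
\end{prop}

\begin{proof}
As $(1+1/\ell)^\ell \ge 2$, we may take $F = F_t$ with
$t = \ell \lceil \log_2(k+1) \rceil$, and then
$n \le (2k+2)^{\ell \log_2(\ell+1)}$. Both $n$ and $M = 10(3k\ell)^{2k+2}$ are
non-decreasing in $k$, so the recursion $f(k,\ell) = n^2M^n f(k-1,\ell)$ gives
$f(k,\ell) \le (n^2M^n)^k$. Therefore
$\log_2 f(k,\ell) = O(nk^2\log(k\ell))$, which is at most
$(k+1)^{O(\ell\log\ell)}$.
\end{proof}

\paragraph*{Use of AI}

The proof and the text of this note were produced by an AI system.

\end{document}
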